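\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pdR}{\mathrm{pdR}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\tc}{\mathsf{t}}
\newcommand{\Eis}{\mathsf{E}}
\newcommand{\rd}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
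\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Colmez-Greenberg-Stevens formula\\ over an arbitrary residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study triangulated deformations of a semistable $B$-pair over a
complete discretely valued field of mixed characteristic whose residue
field is arbitrary. After a finite extension, which is not needed when
the residue field is perfect, we determine to all orders the relations
between Frobenius and the Hodge-Tate weights. They include a
Colmez-Greenberg-Stevens formula with values in the Galois cohomology
of the residue field. For an imperfect residue field there is a second
formula, which involves the Kodaira-Spencer map.
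\end{abstract}

\section{Introduction}

The proof by Greenberg and Stevens \cite{GS} of the exceptional zero
conjecture of Mazur, Tate and Teitelbaum \cite{MTT} has a purely local
step. It expresses the $\CL$-invariant of a Tate curve through the
derivative of Frobenius in an ordinary family. Colmez \cite{Cz10}
extended this step to trianguline families of dimension $2$, and
further versions in rank $2$ are due to Zhang \cite{Zhang}, Pottharst
\cite{Pott} and Ding \cite{Ding17}. For arbitrary rank and monodromy
Xie proved the following result, after a special case in \cite{Xie16}.

\begin{thm}[{\cite[Theorem 1.2]{Xie}}]\label{thm:xie}
Let $K$ be a finite extension of $\Qp$. Consider a family of $B$-pairs
of $G_K$, triangulated with parameters $(\delta_1,\dots,\delta_n)$
near a semistable point $z$. If $s$ is a strongly marked index at $z$,
with partner $t$ and $\CL$-invariant $\vec{\CL}_{s,t}$, then at $z$
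$$\frac{1}{[K:\Qp]}\,\rd\log\frac{\delta_t(p)}{\delta_s(p)}
+\vec{\CL}_{s,t}\cdot\big(\rd\vec w(\delta_t)-\rd\vec w(\delta_s)\big)=0.$$
\end{thm}

For non-critical points of maximal monodromy Ding
\cite[\S3.3]{Ding19} proved a converse, and He \cite{He} gave a
parabolic version. All these results assume that the residue field is
finite, and they rest on local class field theory or Tate duality.
They do not apply, for instance, to the completion of the function
field of a $p$-adic variety along a component of the special fibre.

In this paper $K$ is a complete discretely valued field of
characteristic $0$ whose residue field $k$ is \emph{any} field of
characteristic $p$. Let $F$ be the algebraic closure of
$F_0=\mathrm W(\bigcap_m k^{p^m})[1/p]$ in $K$. We assume that
\begin{equation}\tag{$*$}
F \text{ contains a uniformizer } \pi \text{ of } K .
\end{equation}
This holds if $k$ is perfect or $K$ is absolutely unramified. By Epp's
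theorem \cite{Epp} it always holds after a finite extension (see Remark
\ref{rem:general}). Let $K_0\subset K$ be the fraction field of a Cohen
ring, $\sigma$ a Frobenius on it, and $\Tr=\Tr_{K/K_0}$. Put
$$Q=K_0/(\sigma-1)K_0\cong H^1(G_k,\Qp).$$

Let $E$ be a finite extension of $\Qp$, and $(S,\fm)$ an Artinian local
$E$-algebra with residue field $E$. We will see that a continuous
character $\delta:G_K\to1+\fm$ is the same thing as a pair
$$a(\delta)\in Q\otimes_{\Qp}\fm,\qquad w(\delta)\in F\otimes_{\Qp}\fm .$$
These are the logarithm of its Frobenius and its weight. When $k$ is
finite they are $\log\delta(\pi)$ and $\vec w(\delta)$. If $W$ is a
triangulated deformation to $S$ of a triangulated $E$-$B$-pair $W_z$,
then $\gr_iW=\gr_iW_z\otimes\delta_i$ for such characters $\delta_i$.
We call them the \emph{parameters} of $W$, and put $a_i=a(\delta_i)$
and $w_i=w(\delta_i)$.

\begin{thm}\label{thm:main}
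Let $W_z$ be a semistable $E$-$B$-pair with filtered
$(\varphi,N,\nabla)$-module $D_z$. The groupoid of deformations of
$W_z$ to $S$ is equivalent, functorially in $S$, to the groupoid of
the following data: a lifting $(D,\varphi,N,\nabla,\Fil)$ of $D_z$ to
$S$, and an endomorphism $\nu\equiv0\pmod\fm$ of $K\otimes_{K_0}D$.
These data are subject to the usual axioms, except that
$N\varphi=p\varphi N$ is replaced by
\begin{equation}\label{eq:main}
p\varphi N-N\varphi=\Tr(\nu)\,\varphi,\qquad \nabla\nu=0,\qquad
\nu(\Fil^i)\subset\Fil^i .
\end{equation}
Triangulations correspond to refinements. On the $i$th graded piece of
a refinement, $\varphi$ is $\exp(a_i)$ times its value at $z$, and
$\nu$ is $w_i$.
\end{thm}

So (\ref{eq:main}) accounts for every relation among the parameters,
to every order. Nothing is assumed about $k$, the refinement, the
weights or the Frobenius at $z$. The next two theorems extract explicit
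formulas. Their terminology is explained in Section \ref{sec:L}. We
write $k_{i,\tau}$ for the Hodge-Tate weights of $\gr_iD_z$. For
$S=E[Z]/(Z^2)$ we write $a_i=Z\dot a_i$ and $w_i=Z\dot w_i$.

\begin{thm}\label{thm:first}
Let $W_z$ be semistable and triangulated, and let $S=E[Z]/(Z^2)$.
\begin{enumerate}
\item For each $\CL$-form of $D_z$, with coefficients $(m_i,\CL_i)$,
every triangulated deformation satisfies
\begin{equation}\label{eq:form}
\sum_i m_i\dot a_i+\sum_i\Tr(\CL_i\dot w_i)=0\quad\text{in }Q\otimes_{\Qp}E.
\end{equation}
\item A strongly marked pair $(s,t)$ with invariant $\CL$ gives the
formula $\dot a_t-\dot a_s+\Tr\big(\CL(\dot w_t-\dot w_s)\big)=0$.
\item Let $(s,t)$ be any marked pair. If Frobenius is semisimple and
$k_{s,\tau}<\dots<k_{t,\tau}$ for all $\tau$, it gives a formula
$\dot a_t-\dot a_s+\sum_{i=s}^t\Tr(\CL_i\dot w_i)=0$.
\item If $k$ is finite, every tuple of characters that satisfies all
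the formulas $(\ref{eq:form})$ is the tuple of parameters of a
triangulated deformation.
\end{enumerate}
\end{thm}

Theorem \ref{thm:xie} is the case of (2) in which $k$ is finite; the
normalizations are compared in \S\ref{ss:compare}. Over an imperfect
residue field a relation of a different kind appears.

\begin{thm}\label{thm:KS}
Let $W_z$ be semistable and triangulated.
\begin{enumerate}
\item Suppose that $N:\gr_{i+1}D_z\to\gr_iD_z$ is nonzero and that
$k_{i,\tau}<k_{i+1,\tau}$ for all $\tau$. For any triangulated
deformation to any $S$, the $\CL$-invariant and the Kodaira-Spencer map
of this pair have liftings $\CL_{i,i+1}$ and $\KS_i$ to $S$ such that
\begin{equation}\label{eq:two}
a_{i+1}-a_i+\log\Big(1+\Tr\big(\CL_{i,i+1}(w_{i+1}-w_i)\big)\Big)=0,
\qquad (w_{i+1}-w_i)\,\KS_i=0 .
\end{equation}
In particular $\delta_{i+1}=\delta_i$ if no $\tau$-component of $\KS_i$
vanishes at $z$.
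\item Suppose that the hypothesis of $(1)$ holds for all $i<n$, and let
$S=E[Z]/(Z^2)$. Then every tuple of characters that satisfies
$(\ref{eq:two})$ for all $i$ is the tuple of parameters of a
triangulated deformation.
\end{enumerate}
\end{thm}

The second formula can obstruct deformations at order two, already for
a Tate curve (Example \ref{exa:tate}).

We use several ideas from the literature. The operator $\nu$ is
Fontaine's \cite{Fon04}. Breuil, Hellmann and Schraen \cite{BHS} used
it to describe trianguline deformations with generic parameters when
$k$ is finite. We build $B$-pairs from a logarithmic connection in the
Kummer variable, as Kisin does in the semistable case \cite{Kis}, and
we normalize its solutions at tangential base points in the manner of
Deligne \cite{Del}. Restriction to a perfection of $K$ is the method of
Morita \cite{Mor} and Ohkubo \cite{Ohk}. Our main inputs are Berger's
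monodromy theorem for $B$-pairs and Hyodo's computation of
$H^q(G_K,C(i))$.

Section \ref{sec:rings} collects facts on period rings. In Section
\ref{sec:functor} we attach a $B$-pair to a solution of
(\ref{eq:main}), and in Section \ref{sec:ext} we show that every
successive extension of semistable $B$-pairs arises in this way.
Theorem \ref{thm:main} is deduced in Section \ref{sec:def}. Section
\ref{sec:L} introduces the $\CL$-invariants, and Section
\ref{sec:proofs} proves Theorems \ref{thm:first} and \ref{thm:KS}.

\section*{Notations}

We refer to \cite[\S1]{Ohk} for the following facts. Fix a lifting
$(T_j)_{j\in J}$ to $\fo_{K_0}$ of a $p$-basis of $k$, and take
$\sigma(T_j)=T_j^p$. The set $J$ may be infinite. Let $\Omega^q$ be the
space of continuous $q$-forms of $K_0$. Thus $\Omega^1$ consists of the
sums $\sum c_j\,\rd\log T_j$ with $c_j\to0$, and the kernel of $\rd$ on
$K_0$ is $F_0$. We write $\rd=\sum\partial_j\,\rd\log T_j$, and
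$\nabla=\sum\nabla_j\,\rd\log T_j$ for a connection.

Let $C$ be a completed algebraic closure of $K$, with $v(p)=1$. Fix
compatible $p$-power roots of unity, of $\pi$ and of the $T_j$. They
give $\varepsilon,\pi^\flat,T_j^\flat\in C^\flat$, and Kummer cocycles
$\kappa$ for $\pi$ and $\kappa_j$ for $T_j$. The map
$(\kappa_j)_j:G_K\to\mathbf Z_p^J$ is surjective, since the $T_j$ lift
a $p$-basis. For $g\in G_K$ put $\nabla_g=\sum_j\kappa_j(g)\nabla_j$,
and define $\partial_g$ likewise. Let $\chi$ be the cyclotomic
character.

Let $P$ and $P_0$ be the completions of $K(T_j^{1/p^\infty})_{j\in J}$
and $K_0(T_j^{1/p^\infty})_{j\in J}$. Their residue field is the
perfection of $k$. The group $H=G_P$ is the common zero set of the
$\kappa_j$. By $(*)$ we have $K=F\otimes_{F_0}K_0$ and
$P=F\otimes_{F_0}P_0$. On any space $F\otimes_{F_0}M$ we write $\Tr$
for $\Tr_{F/F_0}\otimes1$. On $\fo_{P_0}/\fo_{K_0}$ the powers of
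$\sigma$ tend to $0$ pointwise. So $\sigma-1$ is bijective there, and
$Q=P_0/(\sigma-1)P_0$.

For a $K_0$-space $D$ put $D_K=K\otimes_{K_0}D$. If $D$ has finite
dimension and a connection, then its space $D^\nabla$ of horizontal
vectors has finite dimension over $F_0$, and
$(D_K)^\nabla=F\otimes_{F_0}D^\nabla$. All actions and cochains are
continuous.

\section{Period rings and $B$-pairs}\label{sec:rings}

\subsection{Period rings}\label{ss:rings}

Let $\Ainf$, $\BB_{\max}$, $\BB_e=\BB_{\max}^{\varphi=1}$ and $\BB_\dR$
be the usual rings attached to $C$. Put $\mu=[\varepsilon]-1$,
$\tc=\log[\varepsilon]$ and $u=[\pi^\flat]$. If
$\Eis\in\fo_{F_0}[u]$ is the minimal polynomial of $\pi$, then
$\Eis(u)$ generates the kernel of $\theta:\Ainf\to\fo_C$. Hence
\begin{equation}\label{eq:mu}
\mu\in\Eis(u)\,\varphi^{-1}(\mu)\,\Ainf .
\end{equation}
We use the canonical embeddings $P_0\subset\Ainf[1/p]$ and
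$P\subset\BB_\dR^+$. They send $T_j$ to $[T_j^\flat]$ and are
$H$-equivariant. Put $\BB_\st=\BB_{\max}[\log u]$, with
$N=-\rd/\rd\log u$, and embed it in $\BB_\dR$ by
$\log u\mapsto\log(u/\pi)$. The map
$F\otimes_{F_0}\BB_\st=P\otimes_{P_0}\BB_\st\to\BB_\dR$ is injective
\cite{Fon94,Cz02}.

A \emph{$\BB_e$-representation} is a finite free $\BB_e$-module with a
semilinear action of $G_K$. These form an abelian category, because
$\BB_e$ is principal \cite{FF} and $H$-stable submodules are saturated
\cite[\S2.1]{Ber08}. A \emph{$B$-pair} $W$ is a $\BB_e$-representation
$W_e$ together with a $G_K$-stable $\BB_\dR^+$-lattice $W^+_\dR$ in
$W_\dR=\BB_\dR\otimes W_e$.

For $s>0$ put $v_s(\sum p^n[x_n])=\inf_n(n+s\,v(x_n))$ on
$\Ainf[1/pu]$. Fix a rational number $r$ with $r<1<pr$. Let $A$, $A_0$
and $A_\infty$ be the completions for $\min(v_r,v_{pr})$, $v_{pr}$ and
$v_r$. They are the rings of an annulus, of its inner circle, where
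$|u|<|\pi|$, and of its outer circle, where $|u|>|\pi|$. We need the
following facts from \cite{FF} and \cite[\S\S6.1--6.3]{KL}.
\begin{itemize}
\item The ring $A$ embeds continuously in $\BB^+_\dR$, the element
$\tc$ is a unit in $A_0$ and $A_\infty$, and $\varphi:A_0\to A_\infty$
is bijective.
\item Let $M$ be a finite free $A$-module with a $\varphi$-semilinear
bijection $\Phi:A_0\otimes M\to A_\infty\otimes M$. It defines a vector
bundle on the Fargues-Fontaine curve. In particular $M[1/\tc]^{\Phi=1}$
is finite free over $\BB_e$, and
\begin{equation}\label{eq:gaga}
A[1/\tc]\otimes_{\BB_e}M[1/\tc]^{\Phi=1}=M[1/\tc].
\end{equation}
\end{itemize}

By (\ref{eq:mu}) we have $v_s(\mu)\geq rp/(p-1)>1/(p-1)$ for $s\geq r$.
So $\tc^n/n!\to0$ in $A$ and in $\BB^+_{\max}$.

\begin{lem}
For $c\in K_0$ and $g\in G_K$ we have $g(c)=\exp(\tc\partial_g)c$ in
$A$ and in $\BB^+_{\max}$. The same formula holds in $\BB_\dR^+$ for
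$c\in K$.
\end{lem}
\begin{proof}
Both sides are ring homomorphisms from $\fo_{K_0}$ to the unit ball.
They agree on the $T_j$, and their difference has valuation at least a
fixed positive number. So their difference on $p^m$th powers tends to
$0$ uniformly as $m\to\infty$. These powers and the $T_j$ generate
$\fo_{K_0}/p^m$, which proves the first claim. In particular $F_0$ is
fixed. Hence so is $F\subset\BB^+_\dR$, by Hensel's lemma.
\end{proof}

Consequently, if $\Delta$ is a finite-dimensional $K$-space with an
integrable connection, then
\begin{equation}\label{eq:taylor}
g(b\otimes d)=g(b)\sum_{n\geq0}\frac{\tc^n}{n!}\otimes\nabla_g^nd
\end{equation}
is an action of $G_K$ on $\BB_\dR\otimes_K\Delta$. We call it the
\emph{Taylor action}.

\subsection{Almost de Rham representations}

Let $\BB_\pdR=\BB_\dR[\log\tc]$, with
$g(\log\tc)=\log\tc+\log\chi(g)$. We call a $\BB_\dR$-representation
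$V$ of $G_K$ \emph{almost de Rham} if
$\BB_\pdR\otimes V=\BB_\pdR\otimes_K\Delta$, with the Taylor action,
for some $\Delta$ as above. Then $\Delta_P=P\otimes_K\Delta$ equals
$(\BB_\pdR\otimes V)^H$.

We will use Hyodo's theorem \cite[Theorem 1]{Hyo}, which holds for
every $k$. The group $H^q(G_K,C(i))$ is zero unless $i\geq0$ and
$q\in\{i,i+1\}$. The rule $\rd\log T_j\mapsto\kappa_j$ and cup product
give $\Omega^i_K\cong H^i(G_K,C(i))$. Cup product with $\log\chi$ maps
this group isomorphically onto $H^{i+1}(G_K,C(i))$.

\begin{prop}\label{prop:pdR}
Let $V$ be almost de Rham.
\begin{enumerate}
\item If $d\in\Delta_P$ is fixed by $G_K$ modulo
$\tc\BB^+_\dR\otimes_P\Delta_P$, then $d\in\Delta$. The pair
$(\Delta,\nabla)$ is functorial in $V$, and $-\rd/\rd\log\tc$ induces a
horizontal nilpotent endomorphism $\nu$ of $\Delta$. Its linear
extension is a $G_K$-equivariant endomorphism of $V$.
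\item The $G_K$-stable subspaces of $V$ correspond to the subspaces of
$\Delta$ stable by $\nabla$ and $\nu$. The $G_K$-stable lattices $V^+$
correspond to the $\nu$-stable filtrations of $\Delta$ with
$\nabla_j\Fil^i\subset\Fil^{i-1}$, through
$V^+[\log\tc]=\Fil^0(\BB_\pdR\otimes\Delta)$.
\item An extension of almost de Rham representations is almost de Rham.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The image of $d$ in $C\otimes_K\Delta$ is invariant, and
$C^{G_K}=K$. This characterizes $\Delta$. The connection is then read
off from (\ref{eq:taylor}) modulo $\tc^2$. Functoriality follows, and so
does the claim on $\nu$, since $\rd/\rd\log\tc$ commutes with $G_K$.
The $\BB_\pdR$-linear extension of $\nu$ commutes with $G_K$ and with
$\rd/\rd\log\tc$, whose kernel is $V$.

(2) For $H$ and $\Delta_P$ this is Fontaine's theory
\cite[\S\S3--4]{Fon04} (compare \cite[\S3.2]{BHS}). Indeed, after
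decompletion a stable lattice is preserved by $\tc\,\rd/\rd\tc+\nu$,
hence is graded and $\nu$-stable. Suppose that the lattice is
$G_K$-stable. Then so is $C\otimes_P\Fil^i\Delta_P$, which is the image
of $\Fil^i(\BB_\dR\otimes\Delta)\cap(\BB^+_\dR\otimes\Delta)$ in
$C\otimes_K\Delta$. Its reduced echelon basis is invariant, so the
filtration is defined over $K$. For such a filtration,
(\ref{eq:taylor}) shows that stability under $G_K$ means
$\nabla_g\Fil^i\subset\Fil^{i-1}$ for all $g$. Subspaces are treated in
the same way.

(3) Almost de Rham representations are stable under tensor products,
duals and subquotients. An extension $V$ of $V_2\neq0$ by $V_1$ is a
quotient of $V'\otimes V_2$, where $V'\subset V\otimes V_2^*$ is the
preimage of the line spanned by $\mathrm{id}_{V_2}$. So we may assume
that $V_2=\BB_\dR$. Let $\Delta$ belong to $V_1$, and put
$\Lambda=\BB_\dR^+[\log\tc]\otimes\Delta$. The extension is given by a
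cocycle $c$ with values in some $\tc^{-m}\Lambda$, of bounded degree in
$\log\tc$.

Filter $C(i)[\log\tc]$ by degree. The connecting maps are nonzero
multiples of cup product with $\log\chi$. So Hyodo's theorem shows that,
for cochains of bounded degree, $H^q(G_K,C(i)[\log\tc])$ is
$\Omega^q_K$ if $q=i$ and is $0$ otherwise. Changing $c$ by a
coboundary, we may therefore assume that
$$c(g)\equiv\tc\sum_j\kappa_j(g)\omega_j\pmod{\tc^2\Lambda},\qquad
\omega=\sum_j\omega_j\,\rd\log T_j\in\Delta\otimes\Omega^1 .$$
Modulo $\tc^3\Lambda$, the coboundary of the right-hand side is
$\sum_{i,j}\nabla_i\omega_j\,\kappa_i\cup\kappa_j$. Its class vanishes
because $c$ is a cocycle. Thus $\nabla\omega=0$.

Now $\nabla\mathbf e=\omega$ defines an integrable connection on
$\Delta\oplus K\mathbf e$. For its Taylor action, the cocycle
$(g-1)\mathbf e$ agrees with $c$ modulo $\tc^2\Lambda$. Since
$H^1(G_K,C(i))=0$ for $i\geq2$, successive approximation shows that the
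difference is a coboundary; the degree in $\log\tc$ does not increase
in this process.
\end{proof}

\section{$(\varphi,N,\nabla,\nu)$-modules and their $B$-pairs}
\label{sec:functor}

\subsection{Definition}

\begin{defn}\label{defn:module}
A \emph{$(\varphi,N,\nabla,\nu)$-module} is a finite-dimensional
$K_0$-space $D$ with
\begin{itemize}
\item an integrable connection $\nabla:D\to D\otimes\Omega^1$,
\item a $\sigma$-semilinear map $\varphi$ whose image spans $D$, such
that $\nabla_j\varphi=p\varphi\nabla_j$,
\item horizontal linear endomorphisms $N$ of $D$ and $\nu$ of $D_K$,
such that $p\varphi N=(N+\Tr\nu)\varphi$.
\end{itemize}
We also require a filtration of $D$, stable by all these operators,
such that $\nu=0$ on the graded pieces. These modules form a rigid
abelian tensor category $\CM_K$, in which $N$, $\nabla$ and $\nu$ obey
the Leibniz rule. A \emph{filtered} object has in addition a finite
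descending filtration of $D_K$ with $\nu\Fil^i\subset\Fil^i$ and
$\nabla_j\Fil^i\subset\Fil^{i-1}$.
\end{defn}

The objects with $\nu=0$ are the usual $(\varphi,N,\nabla)$-modules
\cite{Bri,Ohk}. For $b\in\End(D)$ we define $\varphi(b)\in\End(D)$ by
$\varphi(b)\circ\varphi=\varphi\circ b$.

Applying a high power of $\varphi$ to a basis of $D$ gives a lattice
stable by all $\nabla_j$. So the Taylor action converges on
$A\otimes_{K_0}D$ and on $\BB_\st\otimes_{K_0}D$. We denote it by
$\rho$. It commutes with $\varphi\otimes\varphi$ and with horizontal
endomorphisms of $D$.

\subsection{A logarithmic connection}

Let $D\in\CM_K$, and write $\nu=\sum_{i<[K:K_0]}\pi^i\nu^{(i)}$ with
$\nu^{(i)}\in\End(D)^\nabla$. The operators $N$ and $\nu^{(i)}$ are
simultaneously strictly triangular. Put
$$M(u)=N+\Tr\Big(\frac{u\,\nu}{u-\pi}\Big)\in
F_0(u)\otimes_{F_0}\End(D)^\nabla,$$
where $u$ is treated as a variable. The connection
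$\rd+M(u)\,\rd u/u$ has residue $\nu$ at $\pi$. Moreover $M(0)=N$ and
$M(\infty)=N+\Tr\nu$. Thus the first relation in (\ref{eq:main}) says
that Frobenius carries the residue at $0$ to the residue at $\infty$.

There are unique power series $\Xi_0$ in $u$, $\Xi_\infty$ in $u^{-1}$
and $\Xi_\pi$ in $u-\pi$, with constant term $1$, such that
$$u\Xi_0'+M\Xi_0=\Xi_0M(0),\qquad
u\Xi_\infty'+M\Xi_\infty=\Xi_\infty M(\infty),\qquad
u\Xi_\pi'+M\Xi_\pi=\Xi_\pi\frac{u\,\nu}{u-\pi}.$$
For example, the coefficients of $\Xi_0$ are given by
$(i+\operatorname{ad}N)\Xi_{0,i}=-\sum_{j\geq1}M_j\Xi_{0,i-j}$, where
$|M_j|=O(|\pi|^{-j})$. By nilpotence, only a bounded number of
iterations of this recursion contribute. So
$|\Xi_{0,i}|=O(i^c|\pi|^{-i})$ for some $c$, and $\Xi_0$ converges to a
unipotent matrix over $A_0$. Likewise $\Xi_\infty$ converges over
$A_\infty$.

The unit $(u-\pi)/\tc$ lies in the ring $\BB_\dR^+$ attached to $F$.
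The units of that ring have a $G_F$-equivariant logarithm, as the
residue field of $F$ is perfect. Put
$$\log(u-\pi)=\log\tc+\log\frac{u-\pi}{\tc}\in\BB_\pdR,\qquad
\Xi=\Xi_\pi\exp\big(-\nu\log(u-\pi)\big).$$

\begin{lem}\label{lem:U}
There is a continuous cocycle $g\mapsto U_g$ with values in the units
of $A\otimes_{F_0}\End(D)^\nabla$ such that, over $\BB_\pdR$, $A_0$ and
$A_\infty$ respectively,
$$U_g=\Xi\,g(\Xi)^{-1},\qquad
U_g=\Xi_0\,e^{\kappa(g)\tc M(0)}g(\Xi_0)^{-1},\qquad
U_g=\Xi_\infty\,e^{\kappa(g)\tc M(\infty)}g(\Xi_\infty)^{-1}.$$
\end{lem}
\begin{proof}
We take for $U_g$ the parallel transport from $g(u)$ to $u$. Let $Y$ be
a variable and $u_1=u(1+\Eis(u)Y)$. Let $U(Y)=\sum U_n(u)Y^n$ be the
solution of
$$\frac{\rd U}{\rd Y}=U\cdot M(u_1)\frac{\Eis(u)}{1+\Eis(u)Y},
\qquad U(0)=1 .$$
The product $\Eis M$ is a polynomial, and
$\Eis(u_1)/\Eis(u)\in1+Y\fo_{F_0}[u,Y]$. So the matrix of this equation
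is a power series in $Y$ whose coefficients are polynomials in $u$ of
bounded Gauss norm. It is strictly triangular, so $U$ is a finite sum
of iterated integrals. Hence $U_n$ is a polynomial of Gauss norm
$O(n^{\dim D})$.

By (\ref{eq:mu}), the element
$Y_g=([\varepsilon]^{\kappa(g)}-1)/\Eis(u)$ lies in
$\varphi^{-1}(\mu)\Ainf$. Therefore $U_g=U(Y_g)$ converges over $A$,
uniformly in $g$. At $Y=Y_g$ we have $u_1=g(u)$.

The three series
$$\Xi_\pi(u)\Big(\frac{u_1-\pi}{u-\pi}\Big)^{\nu}\Xi_\pi(u_1)^{-1},
\qquad
\Xi_\bullet(u)\Big(\frac{u_1}{u}\Big)^{M(\bullet)}\Xi_\bullet(u_1)^{-1}
\quad(\bullet=0,\infty)$$
satisfy the same equation and initial condition, so they equal $U(Y)$.
Each factor is a series in $Y$ whose coefficients have polynomial
growth, over $F[u]/(u-\pi)^m$ for every $m$ in the first case and over
$A_\bullet$ in the others. So we may substitute $Y=Y_g$, and we obtain
the three formulas. The first one gives the cocycle relation, because
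$A\subset\BB^+_\dR$.
\end{proof}

\subsection{The functor $W$}

Let $g$ act on $A\otimes_{K_0}D$ by $U_g\,\rho(g)$, and put
$$\Phi=\Xi_\infty\circ(\varphi\otimes\varphi)\circ\Xi_0^{-1}:
A_0\otimes D\longrightarrow A_\infty\otimes D .$$
Since $\varphi(\tc)=p\tc$ and $p\varphi M(0)=M(\infty)\varphi$, Lemma
\ref{lem:U} shows that $\Phi$ commutes with $G_K$. We define
$$W_e(D)=(A[1/\tc]\otimes D)^{\Phi=1}.$$

\begin{prop}\label{prop:W}
\begin{enumerate}
\item $W_e$ is an exact, faithful, $\Qp$-linear tensor functor from
$\CM_K$ to $\BB_e$-representations. We have
$W_e(D)|_H=W_e(P_0\otimes D)$.
\item $\BB_\dR\otimes W_e(D)$ is almost de Rham, and its triple
$(\Delta,\nabla,\nu)$ is $(D_K,\nabla,\nu)$.
\item If $\nu=0$, then $W_e(D)=(\BB_\st\otimes D)^{\varphi=1,N=0}$ with
the Taylor action.
\end{enumerate}
\end{prop}
\begin{proof}
By uniqueness, $U$, $\Xi_0$, $\Xi_\infty$ and $\Xi$ are functorial and
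compatible with tensor products. So (1) follows from (\ref{eq:gaga}).

For $d\in D_K$, Lemma \ref{lem:U} gives $g(\Xi d)=\Xi\rho(g)d$. Also
$-\rd(\Xi d)/\rd\log\tc=\Xi\nu d$. So (2) holds with $\Delta=\Xi D_K$.

If $\nu=0$, then $\Xi_0=\Xi_\infty=1$ and $\Xi=\exp(-N\log(u/\pi))$.
This $\Xi$ maps $(\BB_\st\otimes D)^{\varphi=1,N=0}$ equivariantly onto
$(\BB_{\max}\otimes D)^{\varphi=1}$. Elements of the latter have
coordinates in $\big(\bigcap_m\varphi^m\BB^+_{\max}\big)[1/\tc]\subset
A[1/\tc]$. We obtain a subrepresentation of $W_e(D)$, of rank $\dim D$
by \cite[\S2.3]{Ber08}, and so the whole of $W_e(D)$.
\end{proof}

If $D$ is filtered, Proposition \ref{prop:pdR}(2) provides a lattice,
hence a $B$-pair $W(D)$. We call $W_e(D)$ and $W(D)$ \emph{semistable}
when $\nu=0$. For perfect $k$ this is Berger's notion. For Galois
representations it is the notion of \cite{Bri,Ohk}, written after
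evaluating horizontal sections at $T_j=[T_j^\flat]$.

\section{Extensions of semistable $B$-pairs}\label{sec:ext}

Let $\CC_K$ be the category of $\BB_e$-representations that are
successive extensions of semistable ones. By Proposition
\ref{prop:pdR}, each $V\in\CC_K$ has a triple $(\Delta,\nabla,\nu)$.

We use the following results of Berger \cite[\S2.3]{Ber08} for the
field $P$. The functor $V\mapsto(\BB_\st\otimes V)^H$ is an equivalence
from semistable $\BB_e$-representations of $H$ to
$(\varphi,N)$-modules over $P_0$. Subrepresentations of semistable ones
are semistable, by a dimension count. Every de Rham $B$-pair is
potentially semistable.

\subsection{The case $\nu=0$, and subobjects}

\begin{prop}\label{prop:ss}
If $V\in\CC_K$ has $\nu=0$, then $V$ is semistable.
\end{prop}
\begin{proof}
The restriction $V|_H$ is de Rham, hence potentially semistable.
Inertia acts on $\mathbf D_{\mathrm{pst}}(V|_H)$ unipotently and through
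a finite group, hence trivially. So $V|_H$ is semistable. Put
$D^P=(\BB_\st\otimes V)^H$, so that $\Delta_P=F\otimes_{F_0}D^P$.

The connection $\Delta$ is a successive extension of connections that
have a lattice stable by all $\nabla_j$. So it has such a lattice too.
Thus for $d\in\Delta$ the series $\sum\tc^n\nabla_g^nd/n!$ converges in
$F\otimes_{F_0}\BB^+_{\max}\otimes_{P_0}D^P$. It equals $g(d)$ in
$F\otimes_{F_0}\BB_\st\otimes V$, because $F\otimes_{F_0}\BB_\st$
embeds in $\BB_\dR$. On that space $\Tr$ commutes with $G_K$, so
$$g(\Tr d)=\sum_n\frac{\tc^n}{n!}\Tr(\nabla_g^nd).$$
By Proposition \ref{prop:pdR}(1) we get $\Tr d\in\Delta$ and
$\nabla_g\Tr d=\Tr\nabla_gd$.

Put $D=\Delta\cap D^P$. As the $F$-space $\Delta$ is stable by $\Tr$,
we have $\Delta=F\otimes_{F_0}D$, and $D$ is stable by $\nabla$. Now
repeat the argument for $d\in D$, with $\varphi$ or $N$ in place of
$\Tr$. It shows that $\varphi$ and $N$ preserve $D$, that
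$\nabla_g\varphi=p\varphi\nabla_g$, and that $\nabla_gN=N\nabla_g$.
Finally $\BB_\st\otimes V=\BB_\st\otimes_{K_0}D$ with the Taylor action.
Hence $V=W_e(D)$.
\end{proof}

\begin{prop}\label{prop:sub}
Every subrepresentation $V$ of $W_e(D)$ comes from a subobject of $D$.
The functor $W_e$ is fully faithful.
\end{prop}
\begin{proof}
Suppose first that $\nu=0$. Then $V|_H$ comes from a
$(\varphi,N)$-submodule of $P_0\otimes D$. By Proposition
\ref{prop:pdR}(2), its extension to $P$ is defined over $K$ and stable
by $\nabla$. So it is defined over $K\cap P_0=K_0$, as required.

In general we use induction on $\dim D$. It suffices to treat a simple
$V$, since we can then pass to a quotient of $D$. A simple $V$ embeds
in a semistable graded piece of $W_e(D)$, so $\nu$ kills it. Choose a
nonzero subobject $D_1\subset D$ with $\nu=0$. The induction hypothesis
for $D/D_1$ gives $W_e(D_1)+V=W_e(D_2)$ for a subobject $D_2$. Then
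$\nu=0$ on $D_2$ by Proposition \ref{prop:W}(2), and the first case
applies.

Full faithfulness follows by applying this to the graph of a morphism.
\end{proof}

In particular, both $\CC_K$ and the essential image of $W_e$ are stable
under subquotients, tensor products and duals.

\subsection{Essential surjectivity}

\begin{thm}\label{thm:equiv}
The functor $W_e:\CM_K\to\CC_K$ is an equivalence. Hence $W$ is a tensor
equivalence from filtered $(\varphi,N,\nabla,\nu)$-modules to $B$-pairs
with $W_e\in\CC_K$. It matches the induced filtrations and the induced
lattices on subquotients.
\end{thm}
\begin{proof}
By Propositions \ref{prop:sub} and \ref{prop:pdR}(2), only the
essential surjectivity of $W_e$ remains to be shown.

\medskip\noindent
\emph{Step 1: $k$ is perfect.} As in the proof of Proposition
\ref{prop:pdR}(3), it suffices to treat extensions of $\BB_e$ by
$W_e(D)$. Let $\mathcal Z(D)$ be the space of triples
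$(x,y,w)\in D\times D\times D_K$ such that
$$(N+\Tr\nu)x+(1-p\varphi)y+\Tr w=0 .$$
Such a triple defines an extension $D\oplus K_0\mathbf e$ in $\CM_K$,
with $\varphi\mathbf e=\mathbf e+x$, $N\mathbf e=y$ and
$\nu\mathbf e=w$, and every extension arises so. We get a functorial
additive map $\mathcal Z(D)\to H^1(G_K,W_e(D))$. We must show that it
is onto. Since $\Tr:D_K\to D$ is surjective, $\mathcal Z$ is an exact
functor. By d\'evissage we may therefore assume that $\nu=0$ on $D$.

Let $c$ be the class of an extension $V$, and let $w\in D_K$ be the
image under $\nu$ of a lifting of $1$ to its space $\Delta$. Put
$D'=\bigoplus_{i=0}^{\dim D}DX^i$, with $\varphi X=pX$ and $NX=1$. Then
$D\subset ND'$, since
$$d=N\sum_{i\geq0}(-1)^iN^i(d)\frac{X^{i+1}}{(i+1)!}.$$
So $\mathcal Z(D')$ contains a triple $(x,0,w)$. Subtract its class
from the image of $c$ in $H^1(G_K,W_e(D'))$. The resulting extension
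has $\nu=0$, so it comes from $\mathcal Z(D')$ by Propositions
\ref{prop:ss} and \ref{prop:sub}. Thus the pushout of $V$ to $W_e(D')$
lies in the essential image, and so does its subobject $V$.

\medskip\noindent
\emph{Step 2: $k$ is arbitrary.} Let $V\in\CC_K$ have a filtration
$V_1\subset\dots\subset V_m=V$ with semistable graded pieces. We use
induction on $m$. We shall write $V$ as a quotient of the tensor
product of a semistable object and an object that comes from $\CM_F$.
By Step 1 we have $V|_H=W_e(D^P)$ for some $D^P\in\CM_P$.

The endomorphisms of $V$ that strictly lower the filtration form a
subrepresentation of $\Hom(V/V_1,V_{m-1})$. By induction it equals
$W_e(I)$ for some $I\in\CM_K$. By full faithfulness, composition comes
from a morphism $I\otimes I\to I$, and $P_0\otimes I$ is the algebra of
endomorphisms of $D^P$ that strictly lower the corresponding
filtration. The operator $\nu$ of $V$ lowers the filtration, and it is
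horizontal by Proposition \ref{prop:pdR}(1). So
$\nu\in F\otimes_{F_0}I^\nabla$.

The $F_0$-space $I^\nabla\subset\End(D^P)$ has finite dimension. It is
stable under products, under $\varphi$ and under $[N,\cdot\,]$. As $N$
is nilpotent,
$$\CA=F_0[N]+F_0[N]\,I^\nabla\subset\End(D^P)$$
is a finite-dimensional $F_0$-algebra. It is stable under $\varphi$,
because $p\varphi(N)=N+\Tr\nu$. Let $N$ and $\nu$ act by left
multiplication. Then $\CA$ is an object of $\CM_F$: the required
filtration is by the number of steps by which an element lowers the
filtration of $D^P$. Put $V_\CA=W_e(K_0\otimes_{F_0}\CA)\in\CC_K$.

Let $D^0\in\CM_P$ be $D^P$ with the same $\varphi$, but with $N=0$ and
$\nu=0$. Then
$$\CA\otimes_{F_0}D^0\longrightarrow D^P,\qquad b\otimes d\longmapsto b(d),$$
is a surjective morphism in $\CM_P$. Let $V^0$ be the set of elements
of the $\BB_e$-representation $\Hom(V_\CA,V)\in\CC_K$ that are killed
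by its operator $\nu$. It is $G_K$-stable by Proposition
\ref{prop:pdR}(1), and semistable by Proposition \ref{prop:ss}. It
contains the image of the $H$-equivariant map
$W_e(D^0)\to\Hom(V_\CA,V)$ adjoint to the above surjection. So the
evaluation map $V_\CA\otimes V^0\to V$, which is $G_K$-equivariant, is
onto. By Proposition \ref{prop:sub}, $V$ lies in the essential image.
\end{proof}

\section{$S$-$B$-pairs and triangulations}\label{sec:def}

An \emph{$S$-$B$-pair} is a $B$-pair with an action of $S$ for which
$W_e$ and $W_\dR^+$ are flat over $S$. A \emph{triangulation} is a
filtration by saturated $S$-stable subobjects whose graded pieces are
$S$-$B$-pairs of rank $1$. In the same way, a filtered module
\emph{over $S$} has an action of $S$ for which $D$ and all $\Fil^iD_K$
are flat. A \emph{refinement} $\CF_\bullet$ is a filtration whose graded
pieces are filtered modules over $S$ of rank $1$.

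Note that $\sigma$ permutes the factors of $K_0\otimes E$ transitively.
So every $\varphi$-module over this ring is free, and the same holds
for $F_0\otimes E$ and $P_0\otimes E$.

\subsection{The proof of Theorem \ref{thm:main}}

Any deformation of $W_z$ is a successive extension of copies of $W_z$.
Any datum as in Theorem \ref{thm:main} satisfies Definition
\ref{defn:module}, by its $\fm$-adic filtration. So Theorem
\ref{thm:equiv} applies, and it transports actions of $S$.

We check that it preserves flatness. Choose a composition series of $S$
by ideals $I_j=(s_j)+I_{j+1}$. Let $L\subset M$ be $S$-modules. Both are
flat if and only if, for each $j$, multiplication by $s_j$ is an
isomorphism $M/\fm M\to I_jM/I_{j+1}M$ that takes the image of $L$ onto
the image of $L\cap I_jM$. (Over an Artinian local ring flat modules
are free, and injections between them split.) Thus on both sides
flatness says that certain morphisms between subquotients are
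isomorphisms, and this is preserved. We obtain the equivalence of
groupoids and the correspondence between triangulations and
refinements. Base change in $S$ and tensor products over $S$ are given
by cokernels, so they are respected as well.

It remains to describe rank $1$. By the fundamental exact sequence, a
deformation of the trivial $E$-$B$-pair comes from a unique character
$\delta:G_K\to1+\fm$. The corresponding module has a basis $d$ with
$$\varphi d=\exp(a)\,d,\qquad\nu d=w\,d,\qquad
a\in K_0\otimes\fm,\quad w\in F\otimes\fm .$$
The axioms force $Nd=(p\sigma-1)^{-1}(\Tr w)\,d$ and
$\nabla d=-d\otimes\sum_{m\geq0}\rd(\sigma^ma)$. Conversely these
formulas define a module for any $(a,w)$. A change of basis alters $a$
by an arbitrary element of $(\sigma-1)K_0\otimes\fm$. So we obtain an
isomorphism of groups
\begin{equation}\label{eq:char}
\Hom(G_K,1+\fm)\xrightarrow{\ \sim\ }(Q\oplus F)\otimes_{\Qp}\fm,
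\qquad\delta\longmapsto(a(\delta),w(\delta)).
\end{equation}
This defines $a(\delta)$ and $w(\delta)$. By Proposition
\ref{prop:W}(2), $w(\delta)$ is the Sen weight of $\delta$. The last
assertion of the theorem follows by tensoring with $\gr_iD_z$. \qed

\subsection{First-order deformations}

Fix a refinement of $D_z$. Let $\fb$ be the space of
$K_0\otimes E$-linear endomorphisms of $D_z$ that preserve it. For
$b\in\fb$ let $b_i$ be the scalar by which $b$ acts on $\gr_i$. Let
$\fn\subset\fb$ be the common kernel of the maps $b\mapsto b_i$.

\begin{prop}\label{prop:linear}
Let $S=E[Z]/(Z^2)$. For any triangulated deformation there are
$x,y\in\fb$ and $\dot\nu\in\Fil^0\fb_K$ such that $x_i$ represents
$\dot a_i$, $\dot\nu_i=\dot w_i$, and
\begin{equation}\label{eq:linear}
[N,x]+y-p\varphi(y)+\Tr\dot\nu=0 .
\end{equation}
Conversely, any horizontal solution $(x,y,\dot\nu)$ comes from a
triangulated deformation.
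\end{prop}
\begin{proof}
Identify $D$ with $D_z\otimes_ES$, compatibly with the refinement.
Write its operators as $(1+Zx)\varphi$, $N+Zy$ and $Z\dot\nu$. Then
(\ref{eq:linear}) is the coefficient of $Z$ in the first relation of
(\ref{eq:main}), and the third relation says that
$\dot\nu\in\Fil^0\fb_K$. For the converse, keep $\nabla$ and $\Fil$
constant.
\end{proof}

If $k$ is perfect, all solutions are horizontal, so the condition is
necessary and sufficient.

\begin{rem}\label{rem:general}
Suppose that $(*)$ fails, or that $W_z$ is only potentially semistable.
By \cite{Ohk} the latter covers all de Rham representations. Choose a
finite extension $K'/K$ over which both of our hypotheses hold. Then
the formulas apply to the restriction of any deformation to $G_{K'}$.
At first order nothing is lost. Indeed, the tuples of parameters that
occur form the image in $H^1(G_K,E)^n$ of the first cohomology of the
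$B$-pair of flag-preserving endomorphisms of $W_z$. By corestriction, a
tuple occurs over $K$ if and only if its restriction occurs over $K'$.
We do not claim this descent at higher order.
\end{rem}

\section{$\CL$-invariants}\label{sec:L}

Put $R=P_0\otimes E$. Let $\tau$ run over the factors of the product of
fields $F\otimes E$. For finite $k$ and large $E$ these are the
embeddings of $K$ in $E$. Let $k_{i,\tau}$ be the jump of the
filtration on the $\tau$-part of $(\gr_iD_z)_K$.

\subsection{$\CL$-forms}

\begin{defn}
An \emph{$\CL$-form} is an $R$-linear map $\ell:P_0\otimes_{K_0}\fb\to R$
such that
$$\ell(p\varphi(b))=\sigma\ell(b),\qquad\ell([N,\fn])=0,\qquad
\ell(\Fil^0\fn_K)=0 .$$
Here $\ell$ is extended $F$-linearly. Its \emph{coefficients} $m_i\in R$
and $\CL_i\in P\otimes E$ are defined by
$$\ell([N,b])=\sum_im_ib_i\quad(b\in\fb),\qquad
\ell(b)=\sum_i\CL_ib_i\quad(b\in\Fil^0\fb_K).$$
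\end{defn}

The $\CL_i$ are well defined: two filtrations can be split
simultaneously, so every diagonal occurs in $\Fil^0\fb_K$. The $m_i$
lie in $R^{\sigma=1}=E$, because $p\varphi([N,b])=[N,\varphi(b)]$ and
$\varphi(b)_i=\sigma(b_i)$.

\subsection{Marked pairs}

For $s<t$ put $M=P_0\otimes\CF_tD_z/\CF_{s-1}D_z$. Let
$\gr_s\subset M'\subset M$ be the submodules given by $\CF_s$ and
$\CF_{t-1}$. We say that $(s,t)$ is \emph{marked} if
$NM=NM'\oplus\gr_s$. For finite $k$ this means that $s$ is marked and
$t=t_\CF(s)$ in the sense of \cite[\S6.1]{Xie}.

\begin{defn}
A \emph{splitting} of a marked pair consists of $v\in M$ and an
$R$-linear form $v^*$ on $M$ such that $Rv$ and $\ker v^*$ are stable
by $\varphi$, and
$$RNv=\gr_s,\qquad v^*(Nv)=1,\qquad v^*(NM')=0 .$$
The pair is \emph{strongly marked with invariant $\CL\in P\otimes E$}
if it has a splitting with the following property. For each $\tau$,
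some step of the filtration on the $\tau$-part of $P\otimes_{P_0}M$
contains the $\tau$-part of $v+\CL Nv$ and is killed by
$v^*\circ(1-\CL N)$.
\end{defn}

This includes the strongly marked indices of \cite[\S6.2]{Xie}. Given a
perfect decomposition $M=R\bar e_s\oplus L\oplus R\bar e_t$ as defined
there, take $v=\bar e_t$, the coordinate along $\bar e_s$ for $v^*$, and
the step of index $k'_{t,\tau}$.

We say that \emph{Frobenius is semisimple} if $M$ is a semisimple
$\varphi$-module over $R$. Then a splitting exists. Take for $Rv$ a
stable complement of $\ker N$ in $N^{-1}(\gr_s)$, and for $\ker v^*$ a
stable complement of $\gr_s$ that contains $NM'$.

If $k_{s,\tau}<\dots<k_{t,\tau}$ for all $\tau$, then
$P\otimes_{P_0}M$ is the direct sum of the lines
$\CF_i\cap\Fil^{k_i}$, where $\Fil^{k_i}$ is taken separately for each
$\tau$. We denote the corresponding projectors by $\Pi_i$.

\begin{prop}\label{prop:marked}
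Let $(v,v^*)$ be a splitting, and put $\ell(b)=v^*(bv)$. In each of the
following cases $\ell$ is an $\CL$-form with $\sum m_ib_i=b_t-b_s$.
\begin{enumerate}
\item The splitting makes the pair strongly marked with invariant
$\CL$. Then $\sum\CL_ib_i=\CL(b_t-b_s)$.
\item We have $k_{s,\tau}<\dots<k_{t,\tau}$ for all $\tau$. Then
$\CL_i=v^*(\Pi_iv)$ for $s\leq i\leq t$, and the other $\CL_i$ vanish.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\varphi v=\alpha v$. Then $\varphi Nv=p^{-1}\alpha Nv$, so
$v^*\circ\varphi=p^{-1}\alpha\,\sigma\circ v^*$. It follows that
$\ell(p\varphi(b))=\sigma\ell(b)$. The form $v^*N$ factors through
$\gr_t$ and sends $v$ to $1$. Hence
$$\ell([N,b])=v^*(Nbv)-v^*(bNv)=b_t-b_s .$$
Let $b\in\Fil^0\fb_K$. In case (1) we have
$$0=v^*\big((1-\CL N)\,b\,(v+\CL Nv)\big)=\ell(b)+\CL b_s-\CL b_t .$$
In case (2), $b$ preserves each line $\CF_i\cap\Fil^{k_i}$, so it acts
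on $P\otimes_{P_0}M$ as $\sum b_i\Pi_i$.
\end{proof}

\subsection{Consecutive pairs in a family}\label{ss:consec}

Assume the hypothesis of Theorem \ref{thm:KS}(1). Let $D$ be a refined
deformation of $D_z$ to $S$, and put $M=\CF_{i+1}D/\CF_{i-1}D$. Over
$P_0$ the two graded pieces of $M$ are isoclinic, and their slopes
differ by $1$. So the slope decomposition gives a basis $v,v'$ of
$P_0\otimes M$ over $P_0\otimes S$, with $v\in\gr_i$ and
$$\varphi v=\alpha v,\qquad\varphi v'=\alpha'v' .$$
We scale $v$ so that it is the component of $Nv'$ in $\gr_i$.

The Hodge line $L=\Fil^{k_{i+1}}M_K$ is complementary to $(\gr_iD)_K$.
Over $P$ it is spanned by a unique vector
$$v'+\CL_{i,i+1}\,v,\qquad\CL_{i,i+1}\in P\otimes S .$$
The \emph{Kodaira-Spencer map} $\KS_i:L\to(M_K/L)\otimes\Omega^1$ is the
linear map induced by $\nabla$. Modulo $\fm$, these are the
Fontaine-Mazur $\CL$-invariant and the Kodaira-Spencer map of
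$\CF_{i+1}D_z/\CF_{i-1}D_z$.

\section{The proofs of Theorems \ref{thm:first} and \ref{thm:KS}}
\label{sec:proofs}

\subsection{The proof of Theorem \ref{thm:first}}

Applying an $\CL$-form to (\ref{eq:linear}) gives
$$\sum m_ix_i+(1-\sigma)\ell(y)+\sum\Tr(\CL_i\dot w_i)=0 .$$
This proves (1). Assertions (2) and (3) follow from Proposition
\ref{prop:marked}.

For (4), choose $x\in\fb$ and $\dot\nu\in\Fil^0\fb_K$ with the
prescribed diagonals. By Proposition \ref{prop:linear}, it suffices to
show that $[N,x]+\Tr\dot\nu$ lies in
$$[N,\fn]+(1-p\varphi)\fb+\Tr(\Fil^0\fn_K).$$
As $k$ is finite, each $E$-linear form on $\fb$ is
$\Tr_{K_0/\Qp}\circ\,\ell$ for a unique $R$-linear $\ell$. If it kills
this subspace, then $\ell$ is an $\CL$-form, by the non-degeneracy of
the trace pairings. It then kills $[N,x]+\Tr\dot\nu$ by
(\ref{eq:form}). \qed

\subsection{The proof of Theorem \ref{thm:KS}}

(1) We use the notation of \S\ref{ss:consec}. The operator $\nu$ acts by
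$w_i$ on $(\gr_iD)_K$ and by $w_{i+1}$ on $L$. It commutes with
$\nabla$, so $(w_{i+1}-w_i)\KS_i=0$. Moreover
$$\nu v'=w_{i+1}v'+\CL_{i,i+1}(w_{i+1}-w_i)\,v .$$
Compare the coefficients of $v$ in $p\varphi Nv'=(N+\Tr\nu)\varphi v'$.
We get
$$p\alpha/\alpha'=1+\Tr\big(\CL_{i,i+1}(w_{i+1}-w_i)\big).$$
By Theorem \ref{thm:main}, the logarithm of the left-hand side
represents $a_i-a_{i+1}$. This proves (\ref{eq:two}). If no component
of $\KS_i$ vanishes at $z$, then each component has a unit coordinate.
So $w_{i+1}=w_i$, then $a_{i+1}=a_i$, and $\delta_{i+1}=\delta_i$ by
(\ref{eq:char}).

(2) Here only the values of $\CL_{i,i+1}$ and $\KS_i$ at $z$ matter. We
construct a horizontal solution of (\ref{eq:linear}). After a twist we
may assume that $\delta_1=1$. By linearity we may then assume that, for
some $i$, the pair $(\dot a_j,\dot w_j)$ is $0$ for $j\leq i$ and is a
fixed $(a,w)$ for $j>i$. The hypothesis reads
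$$a+\Tr(\CL_{i,i+1}w)=0,\qquad w\,\KS_i=0 .$$
If $w=0$ there is nothing to prove, so let $w\neq0$.

Put $\Pi=\sum_{j>i}\Pi_j$ and $\dot\nu=w\Pi\in\Fil^0\fb_K$. The form
$\nabla\Pi$ is the component of $\nabla$ from $\Fil^{k_{i+1}}$ to
$\CF_i$. By Griffiths transversality it vanishes on $\Fil^{k_{i+2}}$
and has values in $(\CF_i\cap\Fil^{k_i})\otimes\Omega^1$. So it is
$\KS_i$. Therefore $\dot\nu\in F\otimes_{F_0}\fb^\nabla$.

The slope decomposition of $P_0\otimes D_z$ has the form
$\bigoplus Rv_j$ with $Nv_{j+1}=v_j$. Let $e$ be the projector onto
$\bigoplus_{j>i}Rv_j$. The image of $\Pi_{j+1}$ is spanned by
$v_{j+1}+\CL_{j,j+1}v_j+\cdots$, and $[N,e]$ is the map that sends
$v_{i+1}$ to $v_i$ and the other $v_j$ to $0$. So the components of
$\dot\nu$ of slopes $0$ and $-1$ are
$$w\,e\qquad\text{and}\qquad w\,\CL_{i,i+1}\,[N,e].$$
Both lie in $F\otimes\fb^\nabla$, since the isocrystal $\fb^\nabla$ over
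$F_0$ has its own slope decomposition.

It follows that $\{c\in F_0\otimes E:ce\in\fb^\nabla\}$ is a nonzero
ideal. It is stable by $\sigma$, so $e\in\fb^\nabla$. Then
$[N,e]\in\fb^\nabla$, and hence $w\CL_{i,i+1}\in F\otimes E$. Put
$$x=-\Tr(w\CL_{i,i+1})\,e\in\fb^\nabla .$$
Its diagonal is the required one. The element $[N,x]+\Tr\dot\nu$ of
$\fb^\nabla$ has no component of slope $-1$. On the other slope
components of $\fb^\nabla$ the map $1-p\varphi$ is bijective. So
(\ref{eq:linear}) has a solution $y\in\fb^\nabla$. \qed

\subsection{Comparison with Theorem \ref{thm:xie}, and examples}
\label{ss:compare}

Let $k$ be finite, and identify $Q$ with $\Qp$ by $\Tr_{K_0/\Qp}$. View
characters of $G_K$ as characters of $K^\times$, with uniformizers
corresponding to geometric Frobenius elements. Let $\log_\pi$ be the
logarithm that vanishes at $\pi$. We claim that for every uniformizer
$q$
\begin{equation}\label{eq:cft}
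\log\delta(q)=a(\delta)+\Tr_{K/\Qp}\big(w(\delta)\log_\pi q\big).
\end{equation}
Both sides are additive in $\log\delta$ and functorial in $S$, hence
linear. So we may take $\delta=1+Z\psi$.

The Kummer extension of $E$ by $E(1)$ attached to $q$ has
$\CL$-invariant $\log_\pi q$. It has a deformation with parameters
$(1,\delta)$ if and only if $\psi\cup(q)=0$, that is, $\psi(q)=0$. By
Theorem \ref{thm:KS}, the two sides of (\ref{eq:cft}) therefore have
the same kernel. For unramified $\delta$ they agree and are not
identically zero, because $\varphi^{[K_0:\Qp]}$ acts on
$\mathbf D_{\mathrm{cris}}(\delta)$ by $\delta(\pi)$. This proves the
claim. Thus $a(\delta)=\log\delta(\pi)$ and $w(\delta)=\vec w(\delta)$.

If $N$ and the logarithm are normalized by $p$ instead of $\pi$, then
$\CL$ becomes $\CL'=[K:K_0]\CL-\log_\pi p$. For a Tate curve with
period $q$ this is $\log_p(q)/v(q)$. By (\ref{eq:cft}), Theorem
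\ref{thm:first}(2) takes the form
$$\rd\log\frac{\delta_t(p)}{\delta_s(p)}
+\sum_\tau\CL'_\tau\big(\rd w_\tau(\delta_t)-\rd w_\tau(\delta_s)\big)=0$$
along every tangent vector of a family. This is Theorem \ref{thm:xie}.
The factor $[K:\Qp]$ there amounts to a rescaling of $N$, or to reading
the dot product as a normalized trace.

\begin{exa}
Let $K=\Qp$, $n=3$ and $k_1<k_2<k_3$. Let $e_1,e_2,e_3$ be a basis of
$D_z$ adapted to the refinement, with $Ne_3=e_1$, $Ne_1=Ne_2=0$,
$\varphi e_1=e_1$ and $\varphi e_3=pe_3$. The pair $(1,3)$ is marked.

(a) Let $\varphi e_2=\beta e_2$ with $\beta\neq1,p$. Let the images of
$\Pi_2$ and $\Pi_3$ be spanned by $e_2+c_1e_1$ and $e_3+c_2e_2+c_3e_1$.
Up to a scalar, the only $\CL$-form is $b\mapsto e_1^*(be_3)$. So the
only first-order relation is
$$\dot a_3-\dot a_1+c_3(\dot w_3-\dot w_1)-c_1c_2(\dot w_2-\dot w_1)=0 .$$
If $c_1c_2\neq0$, no formula of the shape in Theorem \ref{thm:xie}
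holds. The intermediate weights in Theorem \ref{thm:first}(3) are thus
needed.

(b) Let $\varphi e_2=e_2+e_1$. For any diagonal $x$, let $y$ send $e_3$
to $(x_3-x_1)e_2$ and kill $e_1$ and $e_2$. Then $(x,y,0)$ solves
(\ref{eq:linear}). So the $\dot a_i$ are arbitrary even when the weights
are constant. The semisimplicity hypothesis in Theorem
\ref{thm:first}(3) thus cannot be dropped.
\end{exa}

\begin{exa}\label{exa:tate}
Let $k$ be imperfect, and let $T$ be one of the $T_j$. For $c\in S$ and
$w\in\fm$ with $cw=0$, define a filtered module with basis $e_1,e_2$ as
follows. The vector $e_1$ is killed by $N$, $\nabla$ and $\nu$, and
$\varphi e_1=p^{-1}e_1$. Further
$$\varphi e_2=e_2,\qquad Ne_2=e_1+\frac{[K:K_0]\,w}{p-1}e_2,\qquad
\nabla e_2=c\,e_1\,\rd\log T,\qquad\nu e_2=we_2 .$$
The jumps are $-1$ and $0$, and $e_2$ spans $\Fil^0$. Here
$\KS_1=c\,\rd\log T$.

For $S=E$ and $c=0$ or $1$ we get the Tate curves with periods $\pi$ and
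$\pi T$. They have the same restriction to $H$, and both have
$\CL=0$. The difference of the weights can move in deformations of the
first. By Theorem \ref{thm:KS}, every triangulated deformation of the
second has $\delta_1=\delta_2$.

Finally, take $c=w=Z$ over $E[Z]/(Z^2)$. This is a triangulated
deformation of the first curve. It has no triangulated lifting to
$E[Z]/(Z^3)$, since any such lifting would have
$(w_2-w_1)\KS_1=Z^2\,\rd\log T\neq0$.
\end{exa}

\end{document}
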